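\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quot}{Result}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Susp}{\operatorname{Susp}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the Homology and Connectivity of Non-Commuting Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $BNC(G)$ be the complex of pairwise non-commuting sets of noncentral elements in a finite nonabelian group $G$. Pakianathan and Yal\c c\i n proved that it is simply connected, and that a maximal non-commuting set of size $s>1$ forces $H_{s-1}(BNC(G))\neq0$ when $G$ has odd order or nontrivial center.

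Our main result determines, for every $G$, exactly which maximal non-commuting sets occur in a cycle, and bounds the homology they produce. The only obstruction comes from a single class of involutions, which is absent in most groups, including all almost simple groups. We classify the groups for which the top homology vanishes, and we prove that $BNC(G)$ is contractible if and only if $G$ is generalized dihedral of twice odd order.

We also show that $BNC(G)$ is $(p-1)$-connected, where $p$ is the least prime dividing $|G:Z(G)|$. This is sharp for every $p$. Finally, we refine the known wedge decomposition of $BNC(G)$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite nonabelian group. A subset of $G$ is non-commuting if no two distinct members of it commute, and $nc(G)$ is the largest size of such a subset. This number controls how far $G$ is from being abelian: Pyber \cite{P} showed that $|G:Z(G)|\leq c^{nc(G)}$ for an absolute constant $c$.

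The non-commuting subsets of $G-Z(G)$ form a simplicial complex $BNC(G)$ of dimension $nc(G)-1$. Pakianathan and Yal\c c\i n \cite{PY} introduced it and proved that it is simply connected. We improve this as follows.

\begin{quot}[\ref{thm:conn}]
If $p$ is the least prime dividing $|G:Z(G)|$, then $BNC(G)$ is $(p-1)$-connected. For extraspecial $p$-groups it is not $p$-connected.
\end{quot}

The main result of \cite{PY} is a wedge decomposition of $BNC(G)$, obtained from a theorem of Bj\"orner, Wachs and Welker \cite{BWW}. Let $S_s$ be the collection of maximal non-commuting sets of size $s$, and let $m_x$ be the number of elements with the same centralizer as $x$. The decomposition gives, for $s>1$,
\begin{equation}\label{eq:PY}
\rk H_{s-1}(BNC(G))\geq\sum_{F\in S_s}\prod_{x\in F}\Bigl(1-\frac1{m_x}\Bigr).
\end{equation}
If $G$ has odd order or nontrivial center, then every $m_x\geq 2$, and so each maximal set produces homology. For other groups, \eqref{eq:PY} discards every set containing an element with $m_x=1$. We know of no later improvement of these results.

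Our main result treats all groups. Call $x$ \emph{solitary} if there is no $y\neq x$ with $C(y)\subseteq C(x)$. For $x\in F$, let $r(F,x)$ be the number of elements of $G$ which commute with no member of $F-\{x\}$. These are $x$ itself and the elements that can take its place. Put
$$
w(F,x)=\begin{cases}
1&\text{if $C(y)\subsetneq C(x)$ for some $y\in G$,}\\
1-1/r(F,x)&\text{if $x$ is solitary,}\\
1-1/m_x&\text{otherwise.}
\end{cases}
$$
A solitary element has $m_x=1$, so $w(F,x)\geq 1-1/m_x$ in all cases.

\begin{quot}[\ref{thm:main}]\label{res:main}
For every $G$ and every $s>1$,
$$
\rk H_{s-1}(BNC(G))\geq\sum_{F\in S_s}\prod_{x\in F}w(F,x).
$$
The term of $F$ is positive if and only if $F$ occurs in some cycle.
\end{quot}

So this inequality discards only those sets which no cycle can contain. Solitary elements turn out to be rare, and we obtain:

\begin{quot}[\ref{cor:all}]\label{res:all}
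If $G$ has no solitary element, then $H_{s-1}(BNC(G))\neq0$ whenever $G$ has a maximal non-commuting set of size $s>1$. Besides the groups with nontrivial center, this applies to all groups whose Sylow $2$-subgroups are not self-normalizing, and to all groups with trivial Fitting subgroup. In particular it applies to all almost simple groups.
\end{quot}

Some hypothesis is needed here, since the conclusion fails for $\Sigma_3\times\Sigma_3$ in three different degrees (Example~\ref{ex:33}). In the top degree we find all the exceptions.

\begin{quot}[\ref{thm:top}]\label{res:top}
$H_{nc(G)-1}(BNC(G))=0$ if and only if $G=A\rtimes P$, where $A\neq1$ is abelian of odd order and $P$ is a $2$-group with exactly one element acting fixed point freely on $A$.
\end{quot}

It was observed in \cite{PY} that a self-centralizing involution makes $BNC(G)$ a cone. We prove the converse.

\begin{quot}[\ref{thm:contr}]\label{res:contr}
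$BNC(G)$ is contractible if and only if it is $\mathbb Q$-acyclic, if and only if $G$ has a self-centralizing involution.
\end{quot}

In the last section we refine the decomposition of \cite{PY}, using inclusions of centralizers in place of equalities. It follows that the inequality of Result~\ref{res:main} is an equality for many groups, such as $GL_n(q)$ with $q>n$.

Results \ref{res:main}--\ref{res:contr} use the classification of finite simple groups, through Proposition~\ref{pro:simple} only. We leave two things open. For a group with a solitary element, we do not determine in general which of the lower homology groups vanish. Also, we do not settle the conjecture of \cite{PY} that $BNC(G)$ has odd Euler characteristic for simple $G$, although Result~\ref{res:contr} gives the non-contractibility that it would imply.

\section{Background}

We write $Z=Z(G)$ and $C(x)=C_G(x)$. For $Y\subseteq G-Z$, let $NC(Y)$ be the complex of non-commuting subsets of $Y$, so that $BNC(G)=NC(G-Z)$. The facets of $BNC(G)$ are the maximal non-commuting sets of size greater than one. Every space is $(-2)$-connected, and $(-1)$-connected means nonempty.

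We will often use two elementary facts. First, if $C(y)\subseteq C(x)$, then replacing $x$ by $y$ in a non-commuting set gives a non-commuting set of the same size. Second, if $y$ is a $2$-element and $a\in C(y)$ has odd order, then $C(ya)=C(y)\cap C(a)$.

The next lemma is standard for independence complexes of graphs. Part (b) is due to Marietti and Testa \cite{MT}; see also \cite[Section 3]{Ad}.

\begin{lem}\label{lem:link}
Let $v\in Y\subseteq G-Z$.

\noindent (a) If $NC(Y-\{v\})$ is $n$-connected and $NC(Y-C(v))$ is $(n-1)$-connected, then $NC(Y)$ is $n$-connected.

\noindent (b) If $C(u)\subseteq C(v)$ for some $u\in Y-\{v\}$, then
$$NC(Y)\simeq NC(Y-\{v\})\vee\Susp NC(Y-C(v)).$$
\end{lem}
\begin{proof}
$NC(Y)$ is obtained from $NC(Y-\{v\})$ by attaching a cone over the link $NC(Y-C(v))$ of $v$. This gives (a). In (b) the link lies in the star of $u$ in $NC(Y-\{v\})$, so the attaching map is null-homotopic.
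\end{proof}

We also need a special case of a bound going back to Aharoni and Haxell \cite{AH}; see also \cite{Me}.

\begin{lem}\label{lem:AH}
Let $I\subseteq Y\subseteq G-Z$, and suppose that each element of $Y$ commutes with at most one element of $I$. Then $NC(Y)$ is $(|I|-2)$-connected.
\end{lem}
\begin{proof}
If $Y=I$, the complex is a simplex or is empty. Otherwise take $v\in Y-I$. By induction on $|Y|$, the lemma holds for $I\subseteq Y-\{v\}$ and for $I-C(v)\subseteq Y-C(v)$. Since $|I-C(v)|\geq|I|-1$, Lemma~\ref{lem:link}(a) applies.
\end{proof}

Let $O(G)$ be the largest normal subgroup of odd order, $O_2(G)$ the largest normal $2$-subgroup, and $\Fit(G)$ the Fitting subgroup. The components of $G$ are its subnormal quasisimple subgroups, and $E(G)$ is their product. We use the following facts; see \cite{As} for the first three.

\smallskip
\noindent (1) Distinct components centralize each other and $\Fit(G)$. The centralizer of $\Fit(G)E(G)$ is contained in $\Fit(G)$.

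\noindent (2) An automorphism of a quasisimple group $L$ which is trivial on $L/Z(L)$ is trivial.

\noindent (3) A fixed point free automorphism of order $2$ inverts every element, and the group on which it acts is abelian.

\noindent (4) (Glauberman's $Z^*$-theorem \cite{Gl}.) If an involution $x$ commutes with none of its other conjugates, then $G=O(G)C(x)$.
\smallskip

The last ingredient is read off from the known centralizers of involutions in simple groups. Groups in which a $2$-central involution has a $2$-closed centralizer were studied by Baumann \cite{Ba}, and we claim no novelty for the list.

\begin{pro}\label{pro:simple}
Let $K$ be a finite nonabelian simple group. Suppose $\alpha\in\Aut(K)$ has order $2$ and $C_K(\alpha)$ is a Sylow $2$-subgroup of $K$. Then $\alpha\in K$, and one of the following holds:

\noindent (a) $K\cong PSL_2(2^n)$ or $Sz(2^n)$;

\noindent (b) $K\cong PSL_2(q)$ with $q\geq7$ odd, or $K\cong Sp_4(2^n)$ with $n\geq2$;

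\noindent (c) $K\cong PSL_3(4)$.

\noindent In cases (b) and (c), $\alpha$ is a square in $K$.
\end{pro}
\begin{proof}
If $K=A_n$ with $n\geq7$, then $\alpha\in\Sigma_n$ has at least three $2$-cycles or at least three fixed points, so it centralizes an element of order $3$. We treat $A_5$, $A_6$ and $G_2(2)'$ as $PSL_2(5)$, $PSL_2(9)$ and $PSU_3(3)$, and ${}^2G_2(3)'$ as $PSL_2(8)$. In the sporadic groups and the Tits group, no automorphism of order $2$ has a $2$-group as centralizer \cite{At}.

Let $K$ be of Lie type in odd characteristic $\ell$. By \cite[Table 4.5.1 and Proposition 4.9.1]{GLS}, $\ell$ divides $|C_K(\alpha)|$ unless $K=PSL_2(q)$ and $\alpha\in PGL_2(q)$. In that case write $q\equiv\epsilon\pmod 4$ with $\epsilon=\pm1$. If $\alpha\notin K$, then $|C_K(\alpha)|=q+\epsilon$ is not divisible by $4$, which is impossible. So $\alpha$ is central in a dihedral Sylow $2$-subgroup of order $q-\epsilon$. Either $q=5$ and $K\cong PSL_2(4)$, or this order is at least $8$ and $\alpha$ is a square.

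Let $K$ be of Lie type over $\mathbb F_q$ with $q$ even, and put $U=C_K(\alpha)$. The centralizer of $U$ in $\Aut(K)$ is $Z(U)$, so $\alpha\in Z(U)$. This center lies in the highest root subgroup, except in types $C_n$ and $F_4$, where it is the product of the highest long and highest short root subgroups. (See \cite[Sections 2.6, 3.1 and 3.3]{GLS}.) Unless $K$ has rank one, or is $PSL_3(q)$ or $Sp_4(q)$, it follows that $Z(U)$ is centralized by a rank one subgroup of a Levi factor, which is not a $2$-group.

In $PSU_3(q)$ and $PSL_3(q)$, the centralizer of an involution has order $q^3(q+1)/(3,q+1)$ and $q^3(q-1)/(3,q-1)$ respectively. This leaves only $PSL_3(2)\cong PSL_2(7)$ and $PSL_3(4)$, where each involution is the square of a regular unipotent element. The other groups of rank one are those in (a). In $Sp_4(q)$ each root element centralizes an $SL_2(q)$, so $\alpha=x_{a+b}(s)x_{2a+b}(t)$ with $st\neq0$. This is the square of $x_a(t/s)x_b(s^2/t)$.
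\end{proof}

\section{Connectivity}

In this section $p$ is the least prime dividing $|G:Z|$. A proper centralizer has index at least $p$. If $x$ and $y$ do not commute, then $C(x)\cap C(y)$ is a proper subgroup of $C(x)$ containing $Z$, and so has index at least $p^2$ in $G$. For such a pair put
$$\ell(x,y)=\{x,\ y,\ xy,\ \dots,\ x^{p-1}y\}.$$
For $p=2$ this is the triangle used in \cite{PY} to prove simple connectivity.

\begin{lem}\label{lem:line}
$\ell(x,y)$ is a non-commuting set of size $p+1$. An element outside $C(x)\cap C(y)$ commutes with at most one of its members.
\end{lem}
\begin{proof}
Suppose a subgroup $H\supseteq Z$ contains two of the listed elements. Then it contains $x^j$ for some $0<j<p$. As $j$ is prime to $|G:Z|$, it contains $x$, and hence $y$. So $H$ is nonabelian, which proves the first statement. For the second, take $H$ to be a centralizer.
\end{proof}

\begin{thm}\label{thm:conn}
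$BNC(G)$ is $(p-1)$-connected. If $G$ is an extraspecial $p$-group, then $H_p(BNC(G))\neq0$.
\end{thm}
\begin{proof}
The first statement is the case $k=0$ of the following claim.

\smallskip
\noindent{\bf Claim.} Let $0\leq k\leq p$ and let $v_1,\dots,v_k$ be pairwise non-commuting noncentral elements. For each $i$ let $D_i$ be a subgroup of index at least $p^2$ containing $v_i$. Suppose $Y\subseteq G-Z$ is disjoint from every $C(v_i)$ and contains
$$B=G-\Bigl(Z\cup\bigcup_{i=1}^k\bigl(C(v_i)\cup D_i\bigr)\Bigr).$$
Then $NC(Y)$ is $(p-1-k)$-connected.
\smallskip

First we show that $B\neq\emptyset$. This is clear for $k=0$. Otherwise put $H=C(v_1)$. Any subgroup $J$ satisfies $|J\cap H|\geq|J||H|/|G|$, and so $|J-H|\leq|G-H|/|G:J|$. Hence the sets $J-H$, for $J=C(v_2),\dots,C(v_k),D_1,\dots,D_k$, have total size at most
$$\Bigl(\frac{k-1}p+\frac k{p^2}\Bigr)|G-H|.$$
If $k<p$, the coefficient is less than $1$. If $k=p$ it equals $1$, but $v_2$ has been counted twice. In both cases these sets do not cover $G-H$. So $B\neq\emptyset$, and the claim holds for $k=p$.

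We continue by downward induction. Let $k<p$ and pick $x\in B$. The subgroup $C(x)$ and the $kp$ cosets $x^{-j}D_i$, with $0\leq j<p$, have total size at most $(k+1)|G|/p\leq|G|$. They do not cover $G$: this is clear for $k=0$, and for $k>0$ the identity is counted twice. Choose $y$ outside all of them.

Then $\ell(x,y)$ misses every $D_i$. Since $x\notin C(v_i)$, Lemma~\ref{lem:line} shows that it meets each $C(v_i)$ at most once. So $I=\ell(x,y)\cap B$ has at least $p+1-k$ elements. Put $D=C(x)\cap C(y)$. Then $I\subseteq Y-D$, and Lemmas~\ref{lem:AH} and \ref{lem:line} show that $NC(Y-D)$ is $(p-1-k)$-connected.

Now add the elements of $Y\cap D$ one at a time. When $v$ is added, its link is $NC(Y')$ for a set $Y'$ with
$$B-(C(v)\cup D)\subseteq Y'\subseteq Y-C(v).$$
As $v\in Y$, it commutes with no $v_i$. So the claim for $k+1$ applies with $v_{k+1}=v$ and $D_{k+1}=D$, and the link is $(p-2-k)$-connected. Lemma~\ref{lem:link}(a) finishes the induction.

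If $G$ is extraspecial, then $\ell(x,y)$ represents all the lines in a plane of $G/Z$. For each $g$, the map $[g,-]$ is a linear functional on this plane, so $g$ commutes with a member of $\ell(x,y)$. Thus $\ell(x,y)$ is maximal, and $H_p\neq0$ by \eqref{eq:PY}.
\end{proof}

\section{Solitary involutions}

\begin{defn}
An element $x\in G$ is solitary if $C(y)\subseteq C(x)$ implies $y=x$. We write $X$ for the set of solitary elements.
\end{defn}

\begin{lem}\label{lem:sol}
Let $x\in X$ and $P=C(x)$.

\noindent (a) $Z=1$, $x$ is an involution, and $P$ is a self-normalizing Sylow $2$-subgroup.

\noindent (b) $X$ is a single conjugacy class. It consists of all the elements whose centralizer is a $2$-group.

\noindent (c) $x$ centralizes $O_2(G)$ and inverts $O(G)$, which is abelian.
\end{lem}
\begin{proof}
The elements $x^{-1}$, $xz$ for $z\in Z$, and $x^g$ for $g\in N_G(P)$ all have centralizer $P$, so all equal $x$. Hence $x^2=1$, $Z=1$ and $N_G(P)=P$. Also $x\neq1$, as $G\neq1$. If $a\in P$ has odd order, then $C(xa)\subseteq P$, so $a=1$. Thus $P$ is a self-normalizing $2$-subgroup, and therefore a Sylow subgroup.

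If $C(y)$ is a $2$-group, then $C(y^g)\subseteq P$ for some $g$, so $y^g=x$. This proves (b). Finally $O_2(G)\subseteq P$ and $O(G)\cap P=1$, which gives (c).
\end{proof}

\begin{pro}\label{pro:comp}
Let $x\in X$, let $P=C(x)$, and let $L$ be a component of $G$. Put $\bar L=L/Z(L)$. Then $x$ induces an inner automorphism of $L$, the center $Z(L)$ lies in $P$, and $C_{\bar L}(x)=(P\cap L)/Z(L)$ is a Sylow $2$-subgroup of $\bar L$. Moreover $\bar L$ is $PSL_2(2^n)$ or $Sz(2^n)$, and it is $PSL_2(2^n)$ if $Z(L)=1$.
\end{pro}
\begin{proof}
Take $a\in L-Z(L)$ of odd order. If $L^x\neq L$, then $aa^x$ is a nontrivial element of odd order in $P$, which is impossible. So $x$ normalizes every component. Since $L$ is subnormal, $C_L(x)=P\cap L$ is a Sylow $2$-subgroup of $L$.

Let $D$ be the preimage in $L$ of $C_{\bar L}(x)$. The map $d\mapsto[d,x]$ is a homomorphism from $D$ to $Z(L)$ with kernel $P\cap L$. So the odd part of $|D|$ divides $|Z(L)|$, and $D/Z(L)$ is a $2$-group. It contains the image of $P\cap L$, so it equals this image and is a Sylow $2$-subgroup of $\bar L$. By Proposition~\ref{pro:simple}, $x$ acts on $\bar L$ as an involution $\bar e\in\bar L$. By fact (2), it induces an inner automorphism of $L$. In particular $Z(L)\subseteq P$.

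Suppose that the last sentence of the proposition fails. Then $\bar L$ is as in case (b) or (c) of Proposition~\ref{pro:simple}, or $L\cong Sz(2^n)$. In a Suzuki group every involution is a square, so in each case $\bar e=\bar h^2$ for some $h\in L$.

Put $y=xh$. This element normalizes every component. It acts on $\bar L$ as $\bar h^{-1}$, which has order $4$. On every other component it acts as $x$ does, with order $2$. In particular $y\notin X$, so by Lemma~\ref{lem:sol}(b) it commutes with an element $a\neq1$ of odd order. Since $y$ distinguishes $L$ from the other components, $a$ normalizes $L$. It then fixes $\bar h$.

We check that $a$ centralizes the $2$-group $Z(L)$. This is trivial when $L\cong Sz(2^n)$. In case (b), the Schur multiplier of $\bar L$ has order $1$, $2$ or $6$, so $|Z(L)|\leq2$. In case (c), every automorphism of $\bar L$ of odd order lies in $PGL_3(4)$. There the regular unipotent element $\bar h$ has a centralizer of order $16$. So $a$ centralizes $\bar L$, and hence $L$.

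Thus $a$ acts on the $2$-group $\langle h\rangle Z(L)$, trivially on both $Z(L)$ and the quotient by $Z(L)$. As $a$ has odd order, it centralizes $h$. So it centralizes $x=yh^{-1}$, a contradiction.
\end{proof}

The next theorem is the fact about $X$ on which the topology depends.

\begin{thm}\label{thm:trans}
Commuting is an equivalence relation on $X$.
\end{thm}
\begin{proof}
Let $x\in X$ and $P=C(x)$, and let $x',x''\in X\cap P$. We must show that $x'$ and $x''$ commute. Let $U\subseteq P$ be the product of the groups $P\cap L$ over all components $L$.

Fix a component $L$. By Proposition~\ref{pro:comp}, each of $x,x',x''$ acts on $\bar L$ as an involution of $\bar L$. These involutions lie in $C_{\bar L}(x)=(P\cap L)/Z(L)$. The third also lies in the Sylow subgroup $(C(x'')\cap L)/Z(L)$. Distinct Sylow $2$-subgroups of $PSL_2(2^n)$ and of $Sz(2^n)$ intersect trivially, so $C(x'')\cap L=P\cap L$. Hence $x''$ centralizes $U$.

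We have also seen that $xx'$ acts on each $L$ as an element of $P\cap L$. So there is $u\in U$ such that $xx'u^{-1}$ centralizes $E(G)$. By Lemma~\ref{lem:sol}(c), $x$ and $x'$ act in the same way on $\Fit(G)$, so $xx'u^{-1}$ centralizes $\Fit(G)$ as well. By fact (1), it lies in $\Fit(G)\cap P=O_2(G)$. Therefore $x'\in x\,O_2(G)\,U$. Since $x''$ centralizes $x$, $O_2(G)$ and $U$, it commutes with $x'$.
\end{proof}

\begin{ex}
The equivalence classes need not be singletons. Let $G$ be the group of triples in $\Sigma_3\times\Sigma_3\times\Sigma_4$ whose signs have product $1$. The elements whose centralizer is a $2$-group are the triples $(t,t',v)$, with $t,t'$ transpositions and $v$ a double transposition. Their centralizers are distinct Sylow $2$-subgroups. So these elements are solitary, and each equivalence class has three members.
\end{ex}

\begin{pro}\label{pro:fit}
If $\Fit(G)=1$, then $X$ is empty.
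\end{pro}
\begin{proof}
Suppose $x\in X$ and put $P=C(x)$. The group $E=E(G)$ is the direct product of the components and has trivial centralizer. By Proposition~\ref{pro:comp}, each component is some $PSL_2(2^n)$, and each element of $X$ lies in $E$ and has an involution in every coordinate. All such elements are conjugate in $E$, so $G=EP$. The Sylow $2$-subgroups of $E$ are not self-normalizing in $E$, so $G\neq E$. Take $g\in G-E$.

Choose one component $L$ from each orbit of $\langle g\rangle$, and let $m$ be the length of that orbit. Then $g^m$ acts on $L$ as an element of a coset $\sigma L$, where $\sigma$ is a field automorphism, of order $d$ say. For $u\in L$, the element $(gu)^m$ acts on $L$ as $g^mu$ does. Choose $u$ so that this action is $\sigma\tau$, where $\tau$ is an upper unitriangular matrix whose upper entry has nonzero trace to the fixed field of $\sigma$. Then $(\sigma\tau)^d$ is an involution of $L$, so its centralizer in $L$ is a $2$-group.

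Let $y$ be the product of $g$ with the chosen elements $u$, one for each orbit. An element of odd order in $C_E(y)$ has trivial coordinate in each chosen component. Since it is fixed by $y$, all its coordinates are trivial. As $G/E$ is a $2$-group, $C(y)$ is a $2$-group. So $y\in X\subseteq E$, which contradicts $y\in gE$.
\end{proof}

\section{Maximal non-commuting sets}

Let $F$ be a facet of $BNC(G)$ and let $x\in F$. Let $R(F,x)$ be the set of elements which commute with no member of $F-\{x\}$, so that $r(F,x)=|R(F,x)|$. Define
$$
D(F,x)=\begin{cases}\{y\in G: C(y)\subseteq C(x)\}&\text{if $x\notin X$,}\\ R(F,x)&\text{if $x\in X$.}\end{cases}
$$
In both cases $x\in D(F,x)\subseteq R(F,x)\subseteq G-Z$.

\begin{lem}\label{lem:indep}
(a) If $x\in F\cap X$, then $R(F,x)\subseteq X\cap C(x)$.

\noindent (b) If $x\neq x'$ lie in $F$, then no element of $D(F,x)$ commutes with an element of $D(F,x')$. In particular these sets are disjoint.
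\end{lem}
\begin{proof}
(a) Since $F$ is maximal, $R(F,x)\subseteq C(x)$. So $R(F,x)$ consists of $2$-elements. If some $y\in R(F,x)$ were not in $X$, it would commute with an element $a\neq1$ of odd order. Then $C(ya)\subseteq C(y)$, so $ya\in R(F,x)$. But $ya$ is not a $2$-element.

(b) Suppose $y\in D(F,x)$ commutes with $y'\in D(F,x')$. If $x\notin X$, then $y'\in C(y)\subseteq C(x)$, contrary to $y'\in R(F,x')$. So $x\in X$, and likewise $x'\in X$. By (a), the sequence $x,y,y',x'$ lies in $X$ and consecutive terms commute. By Theorem~\ref{thm:trans}, $x$ commutes with $x'$, a contradiction.
\end{proof}

The lemma lets us build octahedral cycles through a facet. Such cycles are a familiar tool for independence complexes (see \cite{J}), and they also underlie \eqref{eq:PY}.

\begin{thm}\label{thm:main}
For every $s>1$,
$$
\rk H_{s-1}(BNC(G))\geq\sum_{F\in S_s}\prod_{x\in F}w(F,x).
$$
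Moreover, the following are equivalent for $F\in S_s$:

\noindent (a) $F$ has nonzero coefficient in some cycle of $BNC(G)$;

\noindent (b) $r(F,x)\geq2$ for every $x\in F\cap X$;

\noindent (c) $\prod_{x\in F}w(F,x)>0$.
\end{thm}
\begin{proof}
Suppose that for each $x\in F$ we have chosen $y_x\in D(F,x)-\{x\}$. By Lemma~\ref{lem:indep}(b), the join of the $s$ two-point sets $\{x,y_x\}$ is a subcomplex of $BNC(G)$. It is an $(s-1)$-sphere containing $F$. Let $z_F$ be its fundamental cycle.

If $x\notin X$, then $|D(F,x)|\geq2$ and $w(F,x)>0$ by the definition of solitary. So (b) is equivalent to (c), and (b) implies (a). If $r(F,x)=1$, then $F$ is the only $(s-1)$-simplex containing $F-\{x\}$, so $F$ occurs in no cycle. Thus (a) implies (b).

For the inequality, give the elements of $G$ independent uniform random labels in $[0,1]$. Order $G$ by increasing $|C(g)|$, using the labels to break ties. Call $F\in S_s$ critical if no $x\in F$ is the first element of $D(F,x)$.

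The probability that $x$ is not first in $D(F,x)$ is exactly $w(F,x)$. For $x\notin X$ this is immediate. For $x\in X$ it holds because all elements of $R(F,x)$ have centralizers of the same order, by Lemma~\ref{lem:indep}(a). For fixed $F$ these events are independent, since the sets $D(F,x)$ are disjoint. So the expected number of critical sets is the right-hand side of the inequality. Fix an order with at least this many.

For each critical $F$, form $z_F$ by taking $y_x$ to be the first element of $D(F,x)$. Define the height of a simplex as the sum of the positions of its vertices in the order. Every simplex of $z_F$ other than $F$ has smaller height than $F$. In a nontrivial linear combination of the $z_F$, choose $F$ of greatest height among those with nonzero coefficient. Then $F$ occurs in the resulting cycle. A facet occurs in no boundary, so the classes of the $z_F$ are linearly independent.
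\end{proof}

\begin{cor}\label{cor:all}
Suppose $X$ is empty. Then $\rk H_{s-1}(BNC(G))\geq2^{-s}|S_s|$ for every $s>1$. In particular $H_{s-1}(BNC(G))\neq0$ whenever $S_s\neq\emptyset$. This applies in each of the following cases:

\noindent (a) $Z(G)\neq1$;

\noindent (b) a Sylow $2$-subgroup of $G$ is not self-normalizing, e.g., $|G|$ is odd;

\noindent (c) $O(G)$ is nonabelian;

\noindent (d) $G$ has a component whose simple quotient is neither $PSL_2(2^n)$ nor $Sz(2^n)$;

\noindent (e) $\Fit(G)=1$, e.g., $G$ is almost simple.
\end{cor}
\begin{proof}
If $x\notin X$, then $w(F,x)\geq1/2$. The list comes from Lemma~\ref{lem:sol} and Propositions~\ref{pro:comp} and \ref{pro:fit}.
\end{proof}

\begin{defn}
$G$ is exceptional if $G=A\rtimes P$, where $A\neq1$ is abelian of odd order, $P$ is a $2$-group, and exactly one $x\in P$ has $C_A(x)=1$.
\end{defn}

\begin{lem}\label{lem:exc}
$G$ is exceptional if and only if $X$ is a nonempty non-commuting set. In this case $X=\{x^a:a\in A\}$.
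\end{lem}
\begin{proof}
Let $G$ be exceptional. By uniqueness $x$ is central in $P$, so $C(x)=P$. Any $y\in P$ whose centralizer is a $2$-group has $C_A(y)=1$, and so equals $x$. Hence $x$ is solitary and $X\cap P=\{x\}$. As $X$ is the conjugacy class of $x$, it is non-commuting and has the stated form.

Conversely, suppose $X$ is non-commuting, and let $x\in X$ and $P=C(x)$. The $Z^*$-theorem gives $G=A\rtimes P$ with $A=O(G)$. By Lemma~\ref{lem:sol}, $A$ is abelian, $A\neq1$ and $C_A(x)=1$. If $y\in P$ has $C_A(y)=1$, then $C(y)$ embeds in $G/A$ and is a $2$-group. So $y\in X\cap P=\{x\}$.
\end{proof}

\begin{thm}\label{thm:top}
$H_{nc(G)-1}(BNC(G))=0$ if and only if $G$ is exceptional.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:all} and Lemma~\ref{lem:exc}, we may assume $X\neq\emptyset$. Let $F$ be a non-commuting set of size $nc(G)$. Each $2$-element $y\in F-X$ commutes with some $a\neq1$ of odd order; replace $y$ by $ya$. We get a non-commuting set $F'$ of size $nc(G)$ with $F'\cap X=F\cap X$. No element of $F'-X$ is a $2$-element, so none commutes with an element of $X$.

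Suppose $G$ is exceptional. Then $F'\cup X$ is non-commuting, so $X\subseteq F'$ and hence $X\subseteq F$. Thus all the top-dimensional simplices have a common vertex, and there is no nonzero top-dimensional cycle.

Suppose $G$ is not exceptional. Since $X$ is one conjugacy class, Lemma~\ref{lem:exc} shows that each $x\in F'\cap X$ commutes with some $x'\in X-\{x\}$. By Theorem~\ref{thm:trans}, $x'$ commutes with no other element of $F'\cap X$. So $r(F',x)\geq2$, and Theorem~\ref{thm:main} gives $\rk H_{nc(G)-1}(BNC(G))>0$.
\end{proof}

\begin{thm}\label{thm:contr}
The following are equivalent:

\noindent (a) $BNC(G)$ is contractible;

\noindent (b) $BNC(G)$ is $\mathbb Q$-acyclic;

\noindent (c) $G=A\rtimes\langle x\rangle$, where $A$ is abelian of odd order and $x$ is an involution inverting $A$;

\noindent (d) $G$ has an involution $x$ with $C(x)=\{1,x\}$.
\end{thm}
\begin{proof}
Clearly (c) implies (d), and (a) implies (b). If (d) holds, then $BNC(G)$ is a cone with apex $x$, as noted in \cite{PY}.

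Assume (b). The top homology group is free abelian, so it vanishes. By Theorem~\ref{thm:top}, $G=A\rtimes P$ is exceptional. We show that $P=\langle x\rangle$, which gives (c).

Suppose $y\in P-\{1,x\}$, and put $S=\{y^a:a\in A\}$. If two elements of $S$ commute, then their quotient is a $2$-element of $A$, so they are equal. Hence $S$ is non-commuting. Since $Z=1$, it extends to a facet $F$ of $BNC(G)$. Each element $x^a$ of $X$ commutes with $y^a\in F$ and differs from it. So $F\cap X=\emptyset$, and Theorem~\ref{thm:main} gives $\rk H_{|F|-1}(BNC(G))>0$. This contradicts (b).
\end{proof}

\section{A finer decomposition}

Call $C(x)$ minimal if it properly contains no $C(y)$. Let $T\subseteq G-Z$ contain exactly one element $x$ for each minimal centralizer $C(x)$. For a non-commuting set $S$, let $T_S$ be the set of elements of $T$ which commute with no member of $S$. The core used in \cite{PY} has one vertex for every proper centralizer. Iterating Lemma~\ref{lem:link}(b) shows that the minimal ones suffice.

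\begin{thm}\label{thm:wedge}
With the convention $\Susp^k\emptyset=S^{k-1}$, we have
$$
BNC(G)\simeq\bigvee_S\Susp^{|S|}NC(T_S),
$$
where $S$ runs over the non-commuting subsets of $G-(Z\cup T)$, including the empty set.
\end{thm}
\begin{proof}
Call $Y\subseteq G-Z$ admissible if for each $y\in Y$ there is $u\in Y\cap T$ with $C(u)\subseteq C(y)$. We show by induction on $|Y-T|$ that, for admissible $Y$,
$$NC(Y)\simeq\bigvee_S\Susp^{|S|}NC(Y\cap T_S),$$
where $S$ runs over the non-commuting subsets of $Y-T$. The theorem is the case $Y=G-Z$.

There is nothing to prove if $Y\subseteq T$. Otherwise take $v\in Y-T$, to which Lemma~\ref{lem:link}(b) applies. The set $Y-\{v\}$ is admissible. So is $Y-C(v)$, because $y\notin C(v)$ and $C(u)\subseteq C(y)$ imply $u\notin C(v)$. By induction, the first summand in the lemma gives the terms with $v\notin S$, and the second gives those with $v\in S$.
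\end{proof}

\begin{cor}\label{cor:ab}
Suppose every minimal centralizer is abelian. Then $BNC(G)$ is homotopy equivalent to a wedge of spheres, with one sphere of dimension $|F|-1$ for each facet $F$ disjoint from $T$. Equality holds in Theorem~\ref{thm:main} for every $s>1$.
\end{cor}
\begin{proof}
Commuting elements with abelian centralizers have the same centralizer, so $NC(T)$ is a simplex. Hence only the terms with $T_S=\emptyset$ contribute. If an element $g$ can be added to $S$, then so can any $u\in T$ with $C(u)\subseteq C(g)$. So $T_S=\emptyset$ exactly when $S$ is a facet. This proves the first statement.

Now choose $T$ uniformly at random. A facet $F$ misses $T$ with probability $\prod(1-1/m_x)$, where the product is over the $x\in F$ with $C(x)$ minimal. This is at most $\prod_{x\in F}w(F,x)$. Summing over $S_s$ gives the reverse of the inequality in Theorem~\ref{thm:main}.
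\end{proof}

\begin{ex}
If $q>n\geq2$, then $GL_n(q)$ is covered by the centralizers of cyclic matrices, and these are abelian \cite{AIPS}. If $x$ lies in an abelian centralizer $C(y)$, then $C(y)\subseteq C(x)$. So every minimal centralizer is abelian. By Corollaries~\ref{cor:all} and \ref{cor:ab}, $BNC(GL_n(q))$ is a wedge of spheres, and an $(s-1)$-sphere occurs if and only if there is a maximal non-commuting set of size $s>1$.
\end{ex}

\begin{ex}\label{ex:33}
Let $G=\Sigma_3\times\Sigma_3$. The minimal centralizers are those of the pairs $(a,b)$ with $a,b\neq1$. They are abelian and form a $4\times4$ array. An element $(a,1)$ commutes with one row of the array, an element $(1,b)$ commutes with one column, and these two elements commute with each other.

Up to interchanging the factors, a facet therefore consists of $k$ elements $(a,1)$, where $0\leq k\leq 4$, together with one element for each position in the other $4-k$ rows. So the facets have sizes $16,13,10,7$ and $4$.

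The nine pairs of transpositions are solitary and lie in $T$. Hence a facet of this form which misses $T$ contains $(t,1)$ for all three transpositions $t$. There are three such facets with $k=3$ and two with $k=4$. Counting both factors, we get
$$BNC(\Sigma_3\times\Sigma_3)\simeq\bigvee_4S^3\vee\bigvee_6S^6.$$
Thus there are maximal non-commuting sets of sizes $10$, $13$ and $16$, while $H_9=H_{12}=H_{15}=0$.
\end{ex}

\end{document}
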